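\documentclass{epl}

\title{The susceptibility bounds the entropy of random exchange
antiferromagnetic chains: an exact test for o-TaS$_{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every chain of spins 1/2 with antiferromagnetic nearest-neighbour Heisenberg
exchange is shown to obey $S(T)\ge 2X(T)+(4\ln2-2)X(T/2)$, where $S$ is the
entropy and $X=T\chi$. No assumption is made on the distribution or the
correlations of the couplings, and equality holds for free spins. The bound
follows from an inequality between the free energies at $T$ and $T/2$, which
is an identity for the XX chain. For power laws $C\propto T\chi\propto T^{0.3}$
it requires $C/T\chi\ge0.86$ in natural units. The amplitudes published for
o-TaS$_3$ give 0.35. They cannot be the equilibrium response of any such chain
with $g\simeq2$, unless an entropy of about $10^{-3}k_B$ per Ta atom remains
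at 0.1~K.
\end{abstract}

Many disordered quasi-one-dimensional solids show, at low temperature, a
susceptibility $\chi\propto T^{\nu-1}$ together with an excess specific heat
$C\propto T^{\nu}$, where $0<\nu<1$. Bulaevskii et al.\ described both terms
by fermions with a singular density of states \cite{bul}. Such a pair of power
laws is now regarded as the signature of the random exchange Heisenberg
antiferromagnetic chain (REHAC). In that description, however, the density of
states is fitted and the excitations are taken to be independent. The
renormalization group of Ma, Dasgupta and Hu, solved by Fisher, treats the
interacting chain \cite{mdh,fisher}. It predicts that the power laws
eventually give way to logarithms, with $S\simeq4\ln2\;T\chi$ as $T\to0$. This
prediction is asymptotic and gives no error bound at the temperature of an
experiment.

An exact relation between entropy and fluctuations is known for free fermions.
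Klich proved that their entropy is at least $4\ln2$ times the variance of the
particle number \cite{klich}, and there are related bounds on the second
R\'enyi entropy \cite{kiefer}. These proofs rest on independent modes, and no
such relation holds for interacting systems in general \cite{song}. For
instance, a ferromagnetic cluster of spin $s$ has $T\chi=s(s+1)/3$ but an
entropy of only $\ln(2s+1)$. We know of no earlier bound of this kind for the
REHAC.

The question matters for the charge density wave compound o-TaS$_3$.
Biljakovi\'c et al.\ found $\chi\propto T^{-0.7}$ and $C\propto T^{0.32}$ in
its insulating state \cite{bil}. From the two amplitudes they inferred one
spin 1/2 per two-level system, and they proposed that the compound is a dilute
REHAC. Here we replace this counting argument by an inequality that every
REHAC satisfies at every temperature, and we apply it to their amplitudes.

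We consider an open chain of $L$ spins 1/2,
\begin{equation}
\label{e.H}
H=\sum_{i=1}^{L-1}\Big[J_i\big(S^x_iS^x_{i+1}+S^y_iS^y_{i+1}\big)
+J^z_i\,S^z_iS^z_{i+1}\Big]-\sum_{i=1}^{L}h_iS^z_i ,
\end{equation}
with arbitrary $J_i\ge0$, $J_i^z\ge0$ and real $h_i$. The REHAC is the case
$J^z_i=J_i$, $h_i=0$. By the Jordan--Wigner transformation, eq.~(\ref{e.H})
also describes spinless fermions with nearest-neighbour repulsion in any
potential. We set $k_B=g\mu_B=1$, $\beta=1/T$, $M=\sum_iS^z_i$, and
\[
Z_\beta(w)={\rm Tr}\,e^{-\beta H+wM},\qquad G(T,B)=-T\ln Z_\beta(\beta B).
\]
At $B=0$, let $S(T)$ be the entropy and let
$X(T)=T\chi(T)=(\ln Z_\beta)''(0)$. Since $S=-\partial G/\partial T$, the mean
entropy over the interval $[T/2,T]$ is
\begin{equation}
\label{e.Sbar}
\bar S(T)=\frac2T\int_{T/2}^{T}S(T')\,dT'=2\ln Z_\beta(0)-\ln Z_{2\beta}(0).
\end{equation}
This is the second R\'enyi entropy of the Gibbs state. As $S$ increases with
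$T$, we have $S(T)\ge\bar S(T)$. Two even probability densities will be used,
\[
k_1(u)=\frac1{\pi\cosh u},\qquad k_3(u)=\frac2{\pi\cosh^3u}=k_1(u)-k_1''(u).
\]

\medskip
\noindent\textbf{Theorem 1.} \textit{For every chain (\ref{e.H}), every $T>0$
and every real $B$,}
\begin{equation}
\label{e.T1}
G(T,B)\le\int_{-\infty}^{\infty}k_1(u)\,G(T/2,\,B+Tu)\,du .
\end{equation}
\textit{Equality holds if all $J^z_i$ vanish.}

\medskip
\noindent\textbf{Theorem 2.} \textit{(a) For every chain (\ref{e.H}),
$\bar S(T)\ge2X(T)$.}

\noindent\textit{(b) If $h_i=0$ and $J^z_i\ge J_i$ for all $i$, in particular
for every REHAC, then}
\begin{equation}
\label{e.T2}
S(T)\ \ge\ \bar S(T)\ \ge\ 2X(T)+(4\ln2-2)\,X(T/2).
\end{equation}
\textit{Equality holds throughout for free spins.}

\medskip
The proofs superpose two copies of the chain and sum over the ways of
assigning world lines to the copies. This device is familiar from the
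double-dimer model \cite{kenyon}, from cluster swapping for height functions
\cite{sheffield} and from Temperley--Lieb immanants \cite{rs}. Ruozzi compared
a ferromagnetic model with its double cover at positive weights \cite{ruozzi}.
We need such a comparison at an imaginary fugacity, which the Poisson formula
then turns into a statement about real fields.

\textit{How can the partition function be drawn in the plane?} Rotate every
second spin by $\pi$ about $z$, which reverses the sign of the transverse
terms. Constants added to $H$ cancel in both theorems. We may therefore
subtract $J_i^z/4$ from each bond and replace $h_iS_i^z$ by $h_in_i$, where
$n_i=S^z_i+1/2$. The propagator $U_i$ of bond $i$ over an imaginary time
$\epsilon$ then leaves a parallel pair unchanged, with amplitude 1. It keeps
an antiparallel pair with amplitude $c$ and exchanges it with amplitude $t$,
where (omitting the index $i$)
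\[
c=e^{\epsilon J^z/2}\cosh(\epsilon J/2),\qquad
t=e^{\epsilon J^z/2}\sinh(\epsilon J/2).
\]
The hypotheses on the couplings enter only through $t\ge0$ and
\begin{equation}
\label{e.ct}
c^2-t^2=e^{\epsilon J^z},\qquad c-t=e^{\epsilon(J^z-J)/2}.
\end{equation}
With $\epsilon=\beta/n$, the operator
$A=(e^{\epsilon\sum_ih_in_i}U_{L-1}\cdots U_1)^n$ commutes with
$N=\sum_in_i$. By the Trotter formula it tends to $e^{-\beta H}$ as
$n\to\infty$.

Draw the sites horizontally and the successive gates $U_i$ vertically. A trace
closes the picture into an annulus along the line of time zero. Between gates,
each site carries at most one \textit{strand}. At a gate, the following pieces
are allowed:
\begin{itemize}
\item strands pass through, keeping their order;
\item two incoming strands are joined by a \textit{cap};
\item two outgoing strands are joined by a \textit{cup};
\item two strands that pass through side by side are linked by a \textit{tie}.
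\end{itemize}
The strands form disjoint closed curves. A \textit{cluster} is a connected
component of the union of curves and ties. A \textit{labelling} gives each
strand the label 1 or 2. A strand keeps its label when it passes through a
gate, and two strands joined by a cap, a cup or a tie must have different
labels. Each crossing of time zero with label $\alpha$ has weight $z_\alpha$.

\medskip
\noindent\textbf{Lemma 1.} \textit{Every cluster has exactly two labellings.
If it crosses time zero $m$ times, their weights add up to}
\[
2(z_1z_2)^{m/2}\quad(m\ \textit{even}),\qquad
(z_1+z_2)(z_1z_2)^{(m-1)/2}\quad(m\ \textit{odd}).
\]

\noindent\textit{Proof.} At each time between gates, label all the strands
$1,2,1,2,\dots$ from the left. Caps, cups and ties involve consecutive strands
only, so this is a labelling of the whole picture. Its restriction to a
cluster and the reverse of that restriction are two labellings of the cluster.
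By connectedness there is no other.

Take two consecutive crossings of the cluster with time zero, and let $I$ be
the segment between them. Together with a path inside the cluster, $I$ forms a
simple closed curve in the annulus, which we regard as a subset of the plane.
A curve of any other cluster is closed and avoids that path. By the Jordan
curve theorem it crosses $I$ an even number of times. An even number of
strands thus lies between our two crossings, so their labels differ. The $m$
labels of the cluster therefore alternate, which gives the stated weights.
\hfill$\Box$

\medskip
\noindent\textbf{Lemma 2.} \textit{For every chain (\ref{e.H}), $Z_\beta(w)$
has no zero in the strip $|{\rm Im}\,w|\le\pi/2$, and for real $u$}
\begin{equation}
\label{e.L2}
|Z_\beta(u+i\pi/2)|^2\ \ge\ Z_{2\beta}(2u).
\end{equation}
\textit{Equality holds if all $J_i^z$ vanish.}

\medskip
\noindent\textit{Proof.} Put $\Xi(z)={\rm Tr}(z^NA)$, and write
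$\Xi(z_1)\Xi(z_2)$ as a trace over two copies of the chain. Call a site
\textit{empty} if its spin is down in both copies and \textit{full} if it is
up in both. Otherwise it carries a strand, labelled by the copy in which the
spin is up. The non-zero matrix elements of $U_i\otimes U_i$ are the following.
\begin{enumerate}
\item[(i)] Two empty sites, or two full sites, are unchanged, with amplitude
1. An empty and a full site stay with amplitude $c^2$ and change places with
amplitude $t^2$.
\item[(ii)] A strand and an empty or full site stay with amplitude $c$ and
change places with amplitude $t$. The label is preserved.
\item[(iii)] An empty and a full site turn into two strands with different
labels, or conversely. The amplitude is $ct$ for either order of the labels.
This is a cup or a cap.
\item[(iv)] Two strands with equal labels are unchanged, with amplitude 1. Two
strands with different labels keep them with amplitude $c^2$ and exchange them
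with amplitude $t^2$. As an operator on the labels, this is
\[
(\mbox{pass through})+t^2\,(\mbox{cap, then cup})
+(c^2-t^2-1)\,(\mbox{pass through, tied}).
\]
\end{enumerate}
All these coefficients are non-negative, by eq.~(\ref{e.ct}) and $J^z\ge0$.
The factors containing the $h_i$ are positive and do not depend on the labels.

A \textit{pattern} $P$ specifies which sites are empty, full or carry a strand
between all gates, and which of the three terms is taken in each case (iv). It
has a weight $W(P)\ge0$. If $d(P)$ sites are full at time zero, $P$
contributes to $\Xi(z_1)\Xi(z_2)$ the factor $W(P)(z_1z_2)^{d(P)}$ times the
sum over its labellings. Lemma 1 gives
\begin{equation}
\label{e.pos}
\Xi(z_1)\,\Xi(z_2)=\sum_{a,b\ge0}w_{ab}\,(z_1z_2)^a(z_1+z_2)^b,
\qquad w_{ab}\ge0,
\end{equation}
where $b$ counts the clusters with odd $m$.

Now take $z>0$ and let $\sigma$ exchange the two copies. Then
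\[
{\rm Tr}(z^{2N}A^2)={\rm Tr}\big[\sigma\,(z^NA\otimes z^NA)\big].
\]
This trace has the same patterns and weights, with $z_1=z_2=z$, except that a
label is now reversed each time it crosses time zero. By connectedness, a
cluster has at most two labellings under this rule. A cluster with odd $m$ has
none. Indeed, one of its curves crosses time zero an odd number of times,
while the total number of cups and caps on a closed curve is even. Going once
around that curve would reverse the label. Hence only patterns with $b=0$
contribute, and
\begin{equation}
\label{e.cover}
{\rm Tr}(z^{2N}A^2)\le\sum_aw_{a0}\,z^{2a}=\Xi(iz)\,\Xi(-iz)=|\Xi(iz)|^2 .
\end{equation}
If all $J^z_i$ vanish there are no ties. Each cluster is then a single curve,
and it has exactly two such labellings when $m$ is even. In that case
(\ref{e.cover}) is an equality.

The $w_{ab}$ are fixed linear combinations of the coefficients of
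$\Xi(z_1)\Xi(z_2)$, whose degree is at most $L$ in each variable. Relations
(\ref{e.pos}) and (\ref{e.cover}) therefore survive the limit $n\to\infty$, in
which $Z_\beta(w)=e^{-wL/2}\,\Xi(e^w)$. Choosing $z_2=\bar z_1$ in
(\ref{e.pos}) shows that $|\Xi(z)|^2\ge w_{00}=\Xi(0)^2>0$ for
${\rm Re}\,z\ge0$. Inequality (\ref{e.L2}) is (\ref{e.cover}) with $z=e^u$.
\hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem 1.} For ${\rm Re}\,\zeta<0$ and $x>0$, the
Poisson formula for the half-plane reads
\[
\ln|x-\zeta|=\int_{-\infty}^{\infty}\ln|iy-\zeta|\,
\frac{x\,dy}{\pi(x^2+y^2)} .
\]
By Lemma 2 it applies to every zero $\zeta$ of $\Xi$. Sum over the zeros, use
$|\Xi(-iy)|=|\Xi(iy)|$, and substitute $x=e^w$, $|y|=e^{w+u}$. Since $k_1$ is
even, the factor $e^{-wL/2}$ is reproduced correctly, and we obtain
\begin{equation}
\label{e.poisson}
\ln Z_\beta(w)=\int k_1(u)\,\varphi(w+u)\,du,\qquad
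\varphi(u)=\ln|Z_\beta(u+i\pi/2)| .
\end{equation}
By (\ref{e.L2}), $2\varphi(u)\ge\ln Z_{2\beta}(2u)$, with equality if all
$J_i^z$ vanish. Inserting this in (\ref{e.poisson}) and multiplying by $-T$
gives (\ref{e.T1}). \hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem 2.} The function $\varphi$ is continuous and
grows at most linearly, while $k_1$ and its derivatives decay exponentially.
We may thus differentiate (\ref{e.poisson}) on the kernel, which gives
$X(T)=\int k_1''\varphi$. Consequently
\[
\ln Z_\beta(0)-X(T)=\int k_3(u)\,\varphi(u)\,du .
\]
The kernel $k_3$ is positive, so (\ref{e.L2}) can be used again. With
(\ref{e.Sbar}) it yields
\begin{equation}
\label{e.master}
\bar S(T)-2X(T)\ \ge\ \int k_3(u)\,
\ln\frac{Z_{2\beta}(2u)}{Z_{2\beta}(0)}\,du .
\end{equation}
As $\ln Z_{2\beta}$ is convex and $k_3$ is even, the right-hand side is
non-negative. This proves (a).

For (b), draw a single copy with a strand on every site, labelled 1 for spin
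up and 2 for spin down. Then
\[
U_i=(\mbox{pass through})+t\,(\mbox{cap, then cup})
+(c-t-1)\,(\mbox{pass through, tied}).
\]
The coefficients are non-negative by (\ref{e.ct}), because $J^z\ge J$. For
$J^z=J$ this is the loop representation of Aizenman and Nachtergaele
\cite{an}. Apply Lemma 1 with $z_1=1/z_2=e^{w/2}$ and let $n\to\infty$ as
before. At inverse temperature $2\beta$ we find
\begin{equation}
\label{e.loop}
\frac{Z_{2\beta}(w)}{Z_{2\beta}(0)}=\sum_{b=0}^{L}p_b\cosh^b(w/2),
\qquad p_b\ge0,\quad\sum_bp_b=1 .
\end{equation}
Two derivatives at $w=0$ give $\sum_bb\,p_b=4X(T/2)$. By Jensen's inequality,
the logarithm in (\ref{e.master}) is therefore at least
$4X(T/2)\ln\cosh u$.

It remains to evaluate one integral. For a single free spin
$2\varphi(u)=\ln(2\cosh u)$, so (\ref{e.poisson}) gives
$\int k_1\ln\cosh u\,du=\ln2$. Two integrations by parts give
$\int k_1''\ln\cosh u\,du=\int k_1\cosh^{-2}u\,du=1/2$. Hence
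$\int k_3\ln\cosh u\,du=\ln2-1/2$, and (\ref{e.T2}) follows. Free spins have
$S=L\ln2$ and $X=L/4$ at all temperatures, which gives equality.
\hfill$\Box$

\medskip
Three consequences follow. The inequalities are linear in $G$, $S$ and $X$, so
they also hold for mixtures of chains, after any disorder average, and in the
thermodynamic limit.

\underline{First}, the constants are optimal in the following sense. The two
coefficients in (\ref{e.T2}) add up to $4\ln2$, and free spins show that this
sum cannot be increased. The behaviour predicted by Fisher \cite{fisher}, with
$X$ slowly varying and $S\simeq4\ln2\,X$, saturates the bound as $T\to0$. The
constant 2 in part (a) cannot be increased either. A single XX pair has
$\bar S\simeq4e^{-\beta J/2}$ and $X\simeq2e^{-\beta J/2}$ at low temperature.

\underline{Second}, a fermion description like that of ref.~\cite{bul} becomes
a rigorous bound when its levels are chosen correctly. Write the ground-state
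energy in a field as
\[
E_0(B)=E_\downarrow+BL/2-\sum_{j=1}^L\max(B-B_j,0),
\]
where $B_1,\dots,B_L$ are the steps of the magnetization curve at $T=0$,
counted with multiplicity. Iterate (\ref{e.T1}). The field is shifted by
$T\sum_{j\ge0}2^{-j}u_j$, with independent $u_j$ of density $k_1$. This sum
has characteristic function
$\prod_{j\ge1}1/\cosh(\pi\xi/2^j)=\pi\xi/\sinh\pi\xi$, hence density
$1/[4\cosh^2(u/2)]$. Since $E_0$ is Lipschitz and $|G-E_0|\le TL\ln2$, the
limit can be taken and gives
\[
G(T,B)\le E_\downarrow+BL/2-T\sum_{j=1}^L\ln\big(1+e^{(B-B_j)/T}\big).
\]
The right-hand side is the free energy of independent fermions with levels
$B_j$.

\underline{Third}, the amplitudes of the power laws are constrained. Suppose
that, per site, $S\sim aT^\nu$ and $X\sim a'T^\nu$ as $T\to0$, with $\nu>0$.
Then $\bar S\sim aT^\nu(2-2^{-\nu})/(1+\nu)$, and (\ref{e.T2}) gives
\begin{equation}
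\label{e.R}
\frac a{a'}\ \ge\ R(\nu)=(1+\nu)\,\frac{2^{1+\nu}+4\ln2-2}{2^{1+\nu}-1}.
\end{equation}
For a power-law specific heat $C=\nu S$, this means $C/T\chi\ge\nu R(\nu)$.

Little room is left for improving (\ref{e.R}). Consider isolated Heisenberg
pairs whose couplings have a density proportional to $J^{\nu-1}$ near $J=0$.
With $v=3e^{-\beta J}$, one pair has thermal free energy $-T\ln(1+v)$ and
$X=2v/[3(1+v)]$. The function $(1+v)\ln(1+v)/v$ increases, so
$\ln(1+v)\le4\ln2\,X$ for $v\le3$. On averaging over $J$, the entropy is
asymptotically $1+\nu$ times the mean of $\ln(1+v)$. This REHAC therefore has
$a/a'\le4\ln2\,(1+\nu)$. The best possible constant lies between the two
values in table~\ref{t.1}, and they coincide as $\nu\to0$.

\begin{table}
\caption{Bounds for power laws in a REHAC. The smallest possible value of
$S/T\chi$ lies between the entries of the second and third columns. Lower
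bounds are rounded down and upper bounds are rounded up.}
\label{t.1}
\begin{center}
\begin{tabular}{cccc}
$\nu$ & $R(\nu)$ & $4\ln2\,(1+\nu)$ & lower bound on $C/T\chi$\\
$\to0$ & $4\ln2$ & $4\ln2$ & $4\nu\ln2$\\
0.18 & 2.83 & 3.28 & 0.50\\
0.30 & 2.87 & 3.61 & 0.86\\
0.50 & 2.95 & 4.16 & 1.47
\end{tabular}
\end{center}
\end{table}

\textit{Can o-TaS$_3$ be such a chain?} We use the fits for the pure compound
in ref.~\cite{bil}, with $T$ in kelvin:
\[
T\chi=4.3\times10^{-4}\,T^{0.3}\ \mbox{emu K/mol},\qquad
C=30\,T^{0.32}\ \mbox{erg/(g K)}.
\]
The molar mass is 277~g, and $N_Ag^2\mu_B^2/k_B=1.50$~emu~K/mol for $g=2$. Per
Ta atom, in the units of Theorem 2, the fits become
\begin{equation}
\label{e.data}
X=2.87\times10^{-4}\,T^{0.3},\qquad C=1.00\times10^{-4}\,T^{0.32}.
\end{equation}
Their ratio is 0.35 at 1~K, while table~\ref{t.1} requires 0.86.

The comparison does not need an asymptotic regime. Take $T=8$~K, so that $T$
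and $T/2$ both lie within the range of the susceptibility fit. Inequality
(\ref{e.T2}) requires
\[
\bar S(8\,{\rm K})\ge1.40\times10^{-3}.
\]
The specific heat was fitted between 0.1 and 7~K. Continued to 8~K and down to
$S(0)=0$, it gives $\bar S(8\,{\rm K})=0.55\times10^{-3}$, which is too small
by a factor of 2.5. The quoted uncertainty $\pm0.02$ of the exponent changes
this factor by about 3\%. Removing the discrepancy would require $g\simeq3.2$.
If the quoted susceptibility amplitude is read as the value of $T\chi$ at 4~K
rather than at 1~K, the factor is still 1.7. For arbitrary anisotropy
$J_i^z\ge0$ and arbitrary $h_i$, Theorem 2(a) is violated by a factor of 1.9.
Any non-magnetic share of the measured $C$ makes the discrepancy larger.

If the power law is not continued below 0.1~K, the theorem gives a prediction
instead. The fit contributes $0.40\times10^{-3}$ to $\bar S(8\,{\rm K})$ from
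0.1~K upwards. A REHAC must then retain about $1.0\times10^{-3}$ per Ta atom at
0.1~K, or more, compared with $0.15\times10^{-3}$ for the extrapolated power
law. Attributing the whole $T^{-2}$ term of ref.~\cite{bil} to the spins
lowers this requirement only to about $0.9\times10^{-3}$.

The agreement found in ref.~\cite{bil}, 1150~ppm of spins against 1030~ppm of
two-level systems, does not conflict with this. The first number counts the
spins that are still free at 1~K, whereas the second counts excitations up to
40~K. Equation (\ref{e.loop}) implies $X\le L/4$. The susceptibility fit at
30~K therefore requires at least one spin per 320 Ta atoms, rather than one
per 900.

Taking the published fits as correct, at least one of three things must be
true. A large spin entropy survives below 0.1~K. Or the heat-pulse method
misses most of the equilibrium specific heat of the spins, which is plausible
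in view of the slow heat relaxation of density wave compounds
\cite{melin,monceau}. Or the moments are not antiferromagnetic
nearest-neighbour chains of spins 1/2 with $g\simeq2$. They might include
ferromagnetic bonds or couplings between chains, or be impurity states of the
kind proposed in ref.~\cite{imp}. Our theorems do not decide between these
possibilities.

In conclusion, the susceptibility of an antiferromagnetic spin-1/2 Heisenberg
chain sets a minimum for its entropy, for all couplings and at all
temperatures. The bound is attained by free spins, and it excludes a single
equilibrium REHAC power law for o-TaS$_3$ at the published amplitudes. Two
questions remain. We have not proved the one-temperature form
$S(T)\ge4\ln2\,X(T)$, and we give no upper bound on $S$ in terms of $X$. On
the experimental side, a uniform field can be absorbed in the $h_i$, so
Theorem 2(a) gives
$\bar S(T,B)\ge2T\,\partial\langle M\rangle/\partial B$ in every field.
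Magnetization and long-time calorimetry on one sample, carried below 0.1~K,
could test this directly.

\end{document}
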